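\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[infinite $q$-boson hierarchy]
{Completeness of the infinite $q$-boson hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the local charges of the $q$-boson system on $\Z$ in closed form and prove that they are complete. For $-1<q<1$, every conserved density in the quasi-local $C^*$-algebra is the Fej\'er sum of a series in these charges; no rate of decay is assumed. In Fock space, all conserved quantities of finite range are diagonalized by Hall-Littlewood functions if and only if $q\in\mathbb{C}$ is not a root of unity.
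\end{abstract}

\maketitle

\section{Introduction}
The $q$-boson model describes particles hopping along a chain with amplitudes governed by the $q$-oscillator algebra \cite{BIK}. Its Bethe Ansatz eigenfunctions are Hall-Littlewood functions \cite{T,K}. For the lattice $\Z$, van Diejen and Emsiz \cite{DE} gave a hierarchy of operators commuting with the Hamiltonian, computed their action on $n$-particle states, and deduced their diagonalization. These operators are nonlocal. Local charges arise upon taking a logarithm, but it was noted in \cite[Sec.~3.1]{P} that only the first three were known explicitly. Nor does the construction tell whether the Hamiltonian has further conserved quantities. In other models both questions have been addressed for strictly local quantities by a method of Shiraishi \cite{S}, which gave explicit charges for the XYZ chain \cite{NF} and a completeness theorem for the Hubbard chain \cite{F}. That method starts from the terms of maximal range, so it does not apply to quantities of infinite range.

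Here we give a closed formula for all local charges of the $q$-boson system (Theorem \ref{local:thm}) and prove the converse of the result of \cite{DE}: a quantity conserved by the Hamiltonian alone belongs to the hierarchy. The main theorem (Theorem \ref{main:thm}) establishes this at arbitrary particle density, for all densities that are norm limits of bounded local operators. We know of no earlier classification in this generality for an interacting integrable quantum chain. The proof cuts the chain into open $q$-Toda chains by means of highly occupied sites, and then uses scattering theory. We end with two converses in Fock space, one for a fixed number of particles (Theorem \ref{npart:thm}) and one for complex $q$ (Theorem \ref{range:thm}).

\section{The infinite $q$-boson system}
Let $q\in\mathbb{C}$ not be a root of unity. Put $[m]:=1+q+\cdots+q^{m-1}$, $[m]!:=[1]\cdots[m]$, $(z;q)_m:=\prod_{0\leq i<m}(1-zq^i)$ and $(q)_m:=(q;q)_m$. A single site carries states $|m\rangle$, $m\geq 0$, with
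\[
\beta|m\rangle=|m-1\rangle,\qquad \beta^*|m\rangle=[m+1]\,|m+1\rangle ,
\]
where $|m\rangle:=0$ for $m<0$. The $n$-particle states $|\lambda\rangle$ are labeled by
\[
\Lambda_n:=\{\lambda\in\Z^n\mid \lambda_1\geq\cdots\geq\lambda_n\},
\]
and the occupation number $m_l$ of the site $l$ is the multiplicity of $l$ in $\lambda$. A subscript $l$ on an operator indicates the site on which it acts, and $\tau$ denotes the shift $\beta_l\mapsto\beta_{l+1}$. The Hamiltonian is
\begin{equation}
\mathrm{H}_q=\sum_{l\in\Z}(\beta_l\beta_{l+1}^*+\beta_l^*\beta_{l+1}).
\end{equation}
The operators $H_r$ of \cite[Sec.~3]{DE} are the coefficients of the ordered product
\begin{equation}\label{E}
E(u):=\cdots E_{-1}E_0E_1\cdots=\sum_{r\geq0}(-u)^rH_r,\qquad
E_l:=\sum_{k\geq 0}\frac{(-u\beta_l\beta_{l+1}^*)^k}{[k]!}.
\end{equation}
Reversing all products and interchanging $\beta_l$ with $\beta_l^*$ gives $H_r^*$, and $\mathrm{H}_q=H_1+H_1^*$.

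We identify the span of the $n$-particle states with the ring $\mathcal{R}_n$ of symmetric Laurent polynomials in $y_1,\ldots,y_n$, by sending $|\lambda\rangle$ to the Hall-Littlewood polynomial
\begin{equation}\label{HL}
P_\lambda(y)=\frac{1}{\prod_l[m_l]!}\sum_{\sigma\in S_n}\sigma\Bigl(y^\lambda\prod_{i<j}\frac{y_i-qy_j}{y_i-y_j}\Bigr).
\end{equation}
The results of \cite[Thm.~3.1, Cor.~5.1]{DE} then say that
\begin{equation}\label{DE}
H_r=e_r(y_1,\ldots,y_n),\qquad H_r^*=e_r(y_1^{-1},\ldots,y_n^{-1})\qquad\text{on }\mathcal{R}_n,
\end{equation}
where $e_r$ is the elementary symmetric function. They are stated for $0<q<1$, and extend to our range because all matrix elements are rational in $q$.

To allow for infinitely many particles, let $-1<q<1$. The vectors $v_m:=\sqrt{[m]!}\,|m\rangle$ are declared to be an orthonormal basis of a Hilbert space $\fh$, on which $\beta$ and $\beta^*$ are bounded and mutually adjoint. A bounded operator on $\fh^{\otimes X}$, with $X\subset\Z$ finite, is called \emph{local}. The norm completion of the local operators is the quasi-local algebra $\fA$. It contains the \emph{field algebra} $\fA_q$, which is the $C^*$-algebra generated by the $\beta_l$. A state on $\fA$ is \emph{locally normal} if it is given by a density matrix on each $\fh^{\otimes X}$.

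A sum $\sum_l h^{(l)}$ of uniformly bounded self-adjoint terms of bounded range defines a derivation $\delta(a)=i\sum_l[h^{(l)},a]$ of the local operators. The series $e^{t\delta}(a)$ converges for $|t|$ below a constant independent of $a$, and extends to a group of automorphisms of $\fA$ \cite[Thm.~6.2.4]{BR}; the proof there does not use the dimension of $\fh$. Hence a linear contraction that intertwines two such derivations also intertwines their groups. We write $\alpha_t$ for the group generated by $\mathrm{H}_q$.

For $\chi$ in the unit circle $\T$, the size per site of the formal sum $\sum_l\chi^l\tau^l(a)$ is measured by the seminorm
\begin{equation}
\tn{a}_\chi:=\lim_{L\to\infty}\frac1L\Bigl\|\sum_{l=1}^L\chi^l\tau^l(a)\Bigr\|\leq\|a\|\qquad(a\in\fA).
\end{equation}
The limit exists by subadditivity. We call $a$ \emph{$\chi$-conserved} if
\begin{equation}
\tn{\alpha_t(a)-a}_\chi=0\qquad\text{for all }t\in\mathbb{R},
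\end{equation}
and a \emph{conserved density} if this holds with $\chi=1$. The latter means that $\omega(\alpha_t(a))=\omega(a)$ in all translation-invariant states $\omega$, which is the notion of a constant of the motion used for spin systems in \cite[Def.~4.1]{JPS}.

\section{Conserved quantities}
Define $I_r$ and $I_{-r}:=I_r^*$ for $r\geq1$ by
\begin{equation}
\sum_{r\geq1}u^rI_r:=-E(u)^{-1}\,u\partial_uE(u).
\end{equation}
By Eq.~\eqref{DE}, $I_r$ acts on $\mathcal{R}_n$ as multiplication by $p_r(y):=\sum_jy_j^r$ for all $r\neq0$. We will express $I_r$ through the one-site operators
\begin{equation}\label{D}
D^{j,k}:=\sum_{s=0}^k\frac{(-1)^sq^{\binom{k-s}{2}}}{[s]!\,[k-s]!}\,\beta^{k-s}(\beta^*)^j\beta^s ,
\end{equation}
whose action is
\[
D^{j,k}|m\rangle=\sum_{s=0}^{\min(k,m)}\frac{(-1)^sq^{\binom{k-s}{2}}\,[m-s+j]!}{[s]!\,[k-s]!\,[m-s]!}\;|m+j-k\rangle .
\]

\begin{theorem}[Explicit local charges]\label{local:thm}
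For $r\geq1$ one has $I_r=\sum_{l\in\Z}\tau^l(h_r)$, where
\begin{equation}\label{hr}
h_r:=\sum_{p=1}^r\ \sum_{\substack{k_1+\cdots+k_p=r\\ k_1,\ldots,k_p\geq1}}
\frac{(q-1)^{k_1-1}}{[k_1]}\,
\beta_0^{k_1}D_1^{k_1,k_2}\cdots D_{p-1}^{k_{p-1},k_p}(\beta_p^*)^{k_p}.
\end{equation}
\end{theorem}

\begin{proof}
On a given state and to a given order in $u$, only finitely many factors in Eq.~\eqref{E} contribute. It thus suffices to consider $F_0$, where $F_l:=E_lE_{l+1}\cdots E_{L-1}$ and $F_L:=1$. Euler's formulas for the $q$-exponential series give
\[
E_l^{-1}=\sum_{k\geq0}q^{\binom k2}\frac{(u\beta_l\beta^*_{l+1})^k}{[k]!},\qquad
-E_l^{-1}u\partial_uE_l=\sum_{k\geq1}\frac{(q-1)^{k-1}}{[k]}(u\beta_l\beta^*_{l+1})^k .
\]
Put $Z_l^{(k)}:=F_l^{-1}(\beta_l^*)^kF_l$. Since $F_{l+1}$ commutes with the operators at the site $l$,
\[
-F_0^{-1}u\partial_uF_0=\sum_{l=0}^{L-1}\sum_{k\geq1}\frac{(q-1)^{k-1}}{[k]}u^k\beta_l^kZ^{(k)}_{l+1},
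\qquad Z_l^{(j)}=\sum_{k\geq0}u^kD_l^{j,k}Z_{l+1}^{(k)}
\]
for $l<L$. We iterate the second identity, using $D^{j,0}=(\beta^*)^j$, $Z_l^{(0)}=1$ and $Z_L^{(k)}=(\beta_L^*)^k$. The coefficient of $u^r$ in $-F_0^{-1}u\partial_uF_0$ then becomes the sum of those terms of $\sum_l\tau^l(h_r)$ that are supported in $\{0,\ldots,L\}$.
\end{proof}

Distinct terms of $\sum_l\tau^l(h_r)$ change the occupation numbers in distinct ways, so each matrix element of $I_r$ is a product of one-site factors. In terms of symmetric functions this is a Murnaghan-Nakayama rule; see \cite{JL,V} for closely related formulas.

From here until Theorem \ref{range:thm} we assume that $-1<q<1$. Normalize the densities as
\[
J_0:=1,\qquad J_r:=(-1)^{r-1}(1-q^r)h_r,\qquad J_{-r}:=J_r^*\qquad(r\geq1),
\]
and put $J(g):=\sum_r\hat g(r)J_r$ for a trigonometric polynomial $g(y)=\sum_r\hat g(r)y^r$ on $\T$. The following theorem, our main result, is proved in Sections \ref{asym:sec}--\ref{proof:sec}.

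\begin{theorem}[Completeness]\label{main:thm}
Let $-1<q<1$.
\begin{enumerate}
\item[(i)] If $\chi\neq1$, then every $\chi$-conserved $a\in\fA$ satisfies $\tn{a}_\chi=0$.
\item[(ii)] Each $J(g)$ is a conserved density. There is a linear map $a\mapsto f_a$ from the space of all conserved densities in $\fA$ to $L^\infty(\T)$ such that $f_{J(g)}=g$,
\begin{equation}\label{isometry}
\tn{a}_1=\|f_a\|_\infty ,
\end{equation}
and, in every translation-invariant locally normal state $\omega$,
\begin{equation}\label{expansion}
\omega(a)=\lim_{N\to\infty}\sum_{|r|<N}\Bigl(1-\frac{|r|}{N}\Bigr)\hat f_a(r)\,\omega(J_r).
\end{equation}
\item[(iii)] The conserved densities in $\fA_q$ are mapped onto $C(\T)$. For these, the Fej\'er means of $\sum_r\hat f_a(r)J_r$ converge to $a$ in the seminorm $\tn{\cdot}_1$.
\end{enumerate}
\end{theorem}

In particular, two translation-invariant locally normal states that agree on the $J_r$ agree on every conserved density. Modulo densities of seminorm zero, the conserved densities of the field algebra form a Banach space isometric to $C(\T)$.

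\begin{remark}
Quasi-locality refers here to the operator norm. Charges that are quasi-local only in the Hilbert-Schmidt sense relative to one reference state, as in \cite{IMPZ}, are not covered by the theorem. We also do not determine which discontinuous functions occur as $f_a$. Unbounded densities, such as that of the particle number, are treated for finite range in Theorem \ref{range:thm}.
\end{remark}

\section{Asymptotic velocities}\label{asym:sec}
We need two orthogonal bases $P_x$, $x\in\Lambda_n$, of symmetric functions on $\T^n$. Let $dy$ be the normalized Haar measure, and set
\[
\Delta(y):=\prod_{i<j}(1-y_j/y_i),\qquad c(y):=\prod_{i<j}\kappa(y_j/y_i).
\]
The Hall-Littlewood polynomials \eqref{HL} are orthogonal for the measure $|\Delta c|^2dy/n!$ with
\begin{subequations}
\begin{equation}\label{normHL}
\kappa(z)=(1-qz)^{-1},\qquad \|P_x\|^2=1\big/\textstyle\prod_l[m_l]!
\end{equation}
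(see \cite[Sec.~6]{DE}). The $q$-Whittaker polynomials, i.e.\ the Macdonald polynomials $P_x(y;q,0)$, are orthogonal for this measure with
\begin{equation}\label{normW}
\kappa(z)=(qz;q)_\infty,\qquad \|P_x\|^2=\prod_{j=1}^{n-1}\frac{(q)_{x_j-x_{j+1}}}{(q)_\infty}
\end{equation}
\end{subequations}
(see \cite[Sec.~VI.9, Eq.~(9.5) and Ex.~1]{M}). These formulas hold for $-1<q<1$ by analyticity. In both cases $y^{-x}P_x$ is a polynomial in the ratios $y_{j+1}/y_j$ with constant term $1$. In this section $P_x$ stands for either family, $\mathcal{L}$ is the Hilbert space it spans, and $\varphi_x:=P_x/\|P_x\|$.

The following plane-wave approximation and its proof go back to Ruijsenaars \cite{R}. Let $\rho:=(n-1,\ldots,1,0)$. Since $|c|$ is symmetric, $\psi\mapsto\tilde\psi:=y^\rho\Delta|c|\psi$ maps $\mathcal{L}$ isometrically to antisymmetric functions in $L^2(\T^n,dy/n!)$. The function $s:=y^\rho|c|/c$ is smooth and unimodular. Put
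\[
w_x:=\sum_{\sigma\in S_n}\operatorname{sign}(\sigma)\,\sigma(y^xs),\qquad \gap(x):=\min_j(x_j-x_{j+1}).
\]
As $\Delta c$ is a convergent power series in the $y_{j+1}/y_j$ with constant term $1$,
\[
\langle\tilde P_x,w_x\rangle=\int\tilde P_x\,\overline{y^xs}\,dy=\int y^{-x}P_x\,\Delta c\,dy=1 .
\]
For every $K$, both $\|P_x\|$ and $\|w_x\|$ equal $1+O(\gap(x)^{-K})$. For $P_x$ this is clear from the norm formulas. For $w_x$ it holds because the cross terms are Fourier coefficients of smooth functions at the points $x-\sigma x$. Therefore
\begin{equation}\label{plane}
\|\tilde\varphi_x-w_x\|=O(\gap(x)^{-K})\qquad\text{for every }K.
\end{equation}

Fix a free ultrafilter on the positive integers, and let $\Lim_M$ denote the weak operator limit along it. Define isometries $\iota_M:\mathcal{L}\to L^2(\T^n,dy)$ by $\iota_M\varphi_x:=y^{x-M\rho}$, and for a bounded operator $B$ on $\mathcal{L}$ put
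\begin{equation}
B^\infty:=\Lim_M\iota_MB\iota_M^* .
\end{equation}
The map $B\mapsto B^\infty$ is a linear contraction.

\begin{lemma}\label{symbol:lem}
If $B$ is multiplication by a symmetric function $G\in L^\infty(\T^n)$, then $B^\infty$ is multiplication by $G$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{plane} and the Riemann-Lebesgue lemma, $\langle G\varphi_{\mu+M\rho},\varphi_{\nu+M\rho}\rangle$ tends to $\int G\,y^{\mu-\nu}dy$ for all $\mu,\nu\in\Z^n$.
\end{proof}

For a real function $g$ on $\T$, let $U(g)$ be multiplication by $\exp(i\sum_jg(y_j))$ on $\mathcal{L}$. A prime on $g$ denotes the derivative with respect to $\theta$, where $y=e^{i\theta}$. For real $\phi\in C^1_c(\mathbb{R})$ and $t>0$, define the unitary operator
\begin{equation}\label{Vt}
V_t\varphi_x:=\exp\Bigl(i\sum_{j=1}^n\phi(x_j/t)\Bigr)\varphi_x .
\end{equation}
The next lemma rests on the existence of asymptotic velocities, a standard tool of scattering theory \cite{DG}.

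\begin{lemma}\label{velocity:lem}
For a nonconstant real trigonometric polynomial $g$ and any bounded operator $B$ on $\mathcal{L}$,
\[
\|[U(\phi\circ g'),B]\|\leq2\sup_{t>0}\|[U(tg),B]\|+\limsup_{t\to\infty}\|[V_t,B]\| .
\]
\end{lemma}

\begin{proof}
The norm is weakly lower semicontinuous, so it suffices to show that $U(tg)^*V_tU(tg)$ tends weakly to $U(\phi\circ g')$. Let $\psi$ be a unit vector, and let $u_t(x)$, $x\in\Z^n$, be the Fourier coefficients of $\Psi_t:=e^{it\sum_jg(y_j)}\tilde\psi\,\bar s$. For $\eta\in\mathbb{R}^n$, Parseval's identity gives
\[
\sum_xe^{i\eta\cdot x/t}|u_t(x)|^2=\int\Psi_t(ye^{i\eta/t})\overline{\Psi_t(y)}\,dy
\longrightarrow\int e^{i\sum_j\eta_jg'(y_j)}|\tilde\psi|^2dy .
\]
By L\'evy's continuity theorem, the measures $\sum_x|u_t(x)|^2\delta_{x/t}$ converge weakly to the image $\mu$ of $|\tilde\psi|^2dy$ under $y\mapsto(g'(y_1),\ldots,g'(y_n))$. The measure $\mu$ is symmetric and has mass $n!$. Since $g'$ is analytic and nonconstant, points with two equal coordinates form a null set. Hence the open chamber $C:=\{z\in\mathbb{R}^n\mid z_1>\cdots>z_n\}$ has mass $1$.

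A compact subset of $C$ contains $O(t^n)$ points $x/t$, and at these $\langle U(tg)\psi,\varphi_x\rangle=u_t(x)+O(t^{-K})$ by Eq.~\eqref{plane}. So the probability measures
\[
\sum_{x\in\Lambda_n}|\langle U(tg)\psi,\varphi_x\rangle|^2\delta_{x/t}
\]
converge vaguely on $C$ to $\mu|_C$. As no mass is lost, they converge weakly. Integrating $\exp(i\sum_j\phi(z_j))$ yields $\langle V_tU(tg)\psi,U(tg)\psi\rangle\to\langle U(\phi\circ g')\psi,\psi\rangle$.
\end{proof}

We will apply this with $\phi$ equal to a polynomial on the range of $g'$.

\begin{lemma}\label{boot:lem}
Let $\mathcal{S}$ be a vector space of real trigonometric polynomials that contains $\cos\theta$. Suppose that $\phi\circ g'\in\mathcal{S}$ whenever $g\in\mathcal{S}$ is nonconstant and $\phi$ is a real polynomial. Then $\mathcal{S}$ contains all real trigonometric polynomials.
\end{lemma}

\begin{proof}
The space contains $\sin\theta$, and hence $g=\sin(\theta+\theta_0)$ for all $\theta_0$. Taking for $\phi$ the Chebyshev polynomials gives $\cos(r\theta+r\theta_0)\in\mathcal{S}$ for all $r\geq0$.
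\end{proof}

The power sums separate the points of $\T^n/S_n$. The $U(g)$, with $g$ a real trigonometric polynomial, therefore generate the von Neumann algebra of all bounded symmetric functions, which is maximal abelian on $\mathcal{L}$. So a bounded operator commuting with all of them is multiplication by such a function.

\section{Reduction to the open $q$-Toda chain}
Put $b:=\sqrt{1-q}\,\beta$, so that $b^*v_m=\sqrt{1-q^{m+1}}\,v_{m+1}$, and consider
\[
\mathcal{K}_L:=\fh^{\otimes\{1,\ldots,L-1\}}\otimes\ell^2(\Z).
\]
Its standard orthonormal basis is labeled by $m_1,\ldots,m_{L-1}\geq0$ and $m_L\in\Z$, or equivalently by $x\in\Lambda_L$ with
\[
x_j:=m_j+m_{j+1}+\cdots+m_L .
\]
We identify this basis with the normalized $q$-Whittaker polynomials $\varphi_x$ in $L$ variables. The shift $m_L\mapsto m_L+1$ is then multiplication by $Y:=y_1\cdots y_L$. The next statement is a form of the known correspondence between $q$-bosons, the $q$-Toda chain and Pieri rules \cite{K,DP}.

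\begin{proposition}[Toda spectrum]\label{toda:prp}
Let $r\neq0$. Keep the terms of $\sum_l\tau^l(J_r)$ that are supported in $\{0,\ldots,L\}$, and substitute $b_0=b_0^*=1$, $b_L^*=Y$ and $b_L=Y^{-1}$. The resulting operator on $\mathcal{K}_L$ is multiplication by $p_r(y_1,\ldots,y_L)$.
\end{proposition}

\begin{proof}
After the substitution,
\[
E_0\cdots E_{L-1}=\sum_{k_1,\ldots,k_L\geq0}\ \prod_{j=1}^L\frac{(-u)^{k_j}}{(q)_{k_j}}\ \prod_{j=1}^{L-1}(b_j^*)^{k_j}b_j^{k_{j+1}}\ Y^{k_L}.
\]
By Eq.~\eqref{normW}, up to a constant, $P_x$ has the tensor factor $\sqrt{(q)_{m_j}}\,v_{m_j}$ at each site $j<L$. On such factors $b^*$ raises $m$ with coefficient $1$, and $b$ lowers it with coefficient $1-q^m$. Thus
\[
E_0\cdots E_{L-1}P_x=\sum_{k:\ k_{j+1}\leq m_j}\ \prod_{j=1}^L\frac{(-u)^{k_j}}{(q)_{k_j}}\prod_{j=1}^{L-1}\frac{(q)_{m_j}}{(q)_{m_j-k_{j+1}}}\,P_{x+k}.
\]
By the Pieri rule \cite[Ch.~VI, Eq.~(6.24)]{M} at $t=0$, this equals $P_x\prod_j(-uy_j;q)_\infty^{-1}$. Applying $-u\partial_u\log$ to the product gives $\sum_{r\geq1}(-1)^{r-1}u^rp_r/(1-q^r)$. The case $r>0$ now follows from the last sentence in the proof of Theorem \ref{local:thm}, and the case $r<0$ by taking adjoints.
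\end{proof}

From now on we fix $\chi$ and drop it from the seminorm. For an operator $a$ supported on an interval $X$ of $R$ sites, define on $\mathcal{K}_L$
\[
\mathsf{S}_L(a):=\sum_{l:\ X+l\subset\{1,\ldots,L-1\}}\chi^l\tau^l(a).
\]
Then $\|\mathsf{S}_L(a)\|/L\to\tn{a}$. For $\chi=1$ and fixed $g$, Proposition \ref{toda:prp} gives
\begin{equation}\label{SJ}
\mathsf{S}_L(J(g))=\sum_{j=1}^Lg(y_j)+O(1)\qquad(L\to\infty).
\end{equation}
For a real trigonometric polynomial $g$, let $\alpha^g$ be the automorphism of $\fA$ generated in unit time by $\sum_l\tau^l(J(g))$, and put
\[
d_g(a):=\tn{\alpha^g(a)-a}.
\]
Note that $\alpha_t=\alpha^{tg}$ for $g=2\cos\theta/(1-q)$.

\begin{lemma}\label{tensor:lem}
Let $B$ be a bounded operator and let $w$ lie in the closed convex hull of its numerical range. If $B^{(i)}$ denotes $B$ acting on the $i$th factor of a tensor power and $\zeta_1,\ldots,\zeta_N\in\T$, then
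\[
N\|B-w\|\leq24\,\Bigl\|\sum_{i=1}^N\zeta_iB^{(i)}\Bigr\| .
\]
\end{lemma}

\begin{proof}
At least a third of the $\zeta_i$ lie in an arc of length $2\pi/3$. If $I$ indexes these, then $|\sum_{i\in I}\zeta_i|\geq N/6$. Compare the expectations of $\sum_i\zeta_iB^{(i)}$ in two product vectors that agree outside $I$ and have constant factors on $I$. This shows that the numerical range of $B$ has diameter at most $12\|\sum_i\zeta_iB^{(i)}\|/N$. The norm of $B-w$ is at most twice its numerical radius.
\end{proof}

The essential point of the next proposition is that the bound in (ii) is uniform in $g$, and thus in time.

\begin{proposition}[Cutting]\label{cut:prp}
Let $a$ be supported on an interval of $R$ sites.
\begin{enumerate}
\item[(i)] $\|\mathsf{S}_L(a)\|\leq25L\tn{a}+C\|a\|$, where $C$ depends only on $R$ and $\chi$.
\item[(ii)] If $a$ changes the particle number by a fixed amount $k$, then for all $g$ and $L$
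\[
\|[U(g),\mathsf{S}_L(a)]\|\leq24L\,d_g(a)+48R\|a\| .
\]
\item[(iii)] $d_g(a)\leq\liminf_{L\to\infty}L^{-1}\|[U(g),\mathsf{S}_L(a)]\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the sites in $L\Z$ \emph{walls}. At most $RN$ terms of $\sum_{l=1}^{NL}\chi^l\tau^l(a)$ meet a wall. Up to a number of terms independent of $N$, the others add up to
\begin{equation}\label{blocks}
\sum_{i=0}^{N-1}\chi^{iL}\tau^{iL}(\mathsf{S}_L(a)).
\end{equation}
Apply Lemma \ref{tensor:lem} to this sum, with $w$ the vacuum expectation of $\mathsf{S}_L(a)$, and let $N\to\infty$. This gives $\|\mathsf{S}_L(a)-w\|\leq24(L\tn{a}+R\|a\|)$. Now $|w|\leq L\tn{a}$ if $\chi=1$, and $|w|\leq2\|a\|/|1-\chi|$ otherwise. This proves (i).

For the other parts we fill the walls with particles. Fix $\zeta\in\T$ and place at the wall $iL$ the unit vector
\[
\Omega_{i,M}:=M^{-1/2}\sum_{m=M}^{2M-1}\zeta^{-im}v_m .
\]
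Both $(b^*-\zeta^i)\Omega_{i,M}$ and $(b-\zeta^{-i})\Omega_{i,M}$ tend to zero as $M\to\infty$. For local $A$, let $\Pi_M(A)$ be the partial expectation of $A$ in these vectors, and let $\Pi(A):=\Lim_M\Pi_M(A)$. Then $\Pi$ extends to a contraction of $\fA$ that fixes the operators supported away from the walls. If $h$ is a polynomial in the fields, then $\Pi(h)$ is obtained by substituting $b^*_{iL}=\zeta^i$ and $b_{iL}=\zeta^{-i}$, and
\[
\Pi(hA)=\Pi(h)\Pi(A),\qquad\Pi(Ah)=\Pi(A)\Pi(h).
\]
Indeed, it suffices to check this for $h=b_l$ and $h=b_l^*$. It is obvious off the walls, and at a wall it follows from the two limits above. Consequently $\Pi\circ\alpha^g=\tilde\alpha\circ\Pi$, where $\tilde\alpha$ is generated in unit time by $\sum_l\Pi(\tau^l(J(g)))$.

For $k'\geq1$ the coefficients of $D^{j,k'}$ in Eq.~\eqref{D} add up to zero, by the $q$-binomial theorem. So $\Pi$ annihilates every term of $\tau^l(J_r)$ that has a wall in the interior of its support. Up to a constant, $\tilde\alpha$ is therefore generated by decoupled Hamiltonians $\mathsf{H}_i$ acting on the sites strictly between $iL$ and $(i+1)L$. By Proposition \ref{toda:prp}, we may take for $\mathsf{H}_0$ the fiber of $\sum_jg(y_j)$ at $Y=\zeta$. Thus
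\[
B(\zeta):=\tilde\alpha(\mathsf{S}_L(a))-\mathsf{S}_L(a)
\]
is the fiber of $U(g)\mathsf{S}_L(a)U(g)^*-\mathsf{S}_L(a)$. It is norm continuous in $\zeta$, whence
\[
\|[U(g),\mathsf{S}_L(a)]\|=\max_{\zeta\in\T}\|B(\zeta)\| .
\]

Let $\gamma_\zeta$ denote conjugation by $\zeta^{\sum_lm_l}$. Since $J(g)$ preserves the particle number, $\mathsf{H}_i=\tau^{iL}\gamma_{\zeta^{-i}}(\mathsf{H}_0)$. Under the hypothesis of (ii), $\tilde\alpha-\mathrm{id}$ therefore maps the sum \eqref{blocks} to
\[
\sum_{i=0}^{N-1}\chi^{iL}\zeta^{ik}\,\tau^{iL}\gamma_{\zeta^{-i}}(B(\zeta)).
\]
This is unitarily equivalent to a sum as in Lemma \ref{tensor:lem}. It differs from the image under $\Pi$ of $\sum_{l=1}^{NL}\chi^l\tau^l(\alpha^g(a)-a)$ by at most $2RN\|a\|+O(1)$ in norm. Its norm is thus at most $NL\,d_g(a)+2RN\|a\|+o(N)$. Moreover, the averages $N^{-1}\sum_{j<N}\tilde\alpha^j(B(\zeta))$ telescope and tend to zero, so $w=0$ is admissible in the lemma. Letting $N\to\infty$ gives (ii).

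For (iii), choose a local $A$ with $\|\alpha^g(a)-A\|\leq\eta$. If both $\tau^l(a)$ and $\tau^l(A)$ are supported in $\{1,\ldots,L-1\}$, then
\[
\|\tilde\alpha(\tau^l(a))-\tau^l(A)\|=\|\Pi(\tau^l(\alpha^g(a)-A))\|\leq\eta .
\]
Hence $\|\mathsf{S}_L(A-a)\|\leq\|B(\zeta)\|+\eta L+O(1)$. Divide by $L$, let $L\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Proof of the main Theorem \ref{main:thm}}\label{proof:sec}
By Eq.~\eqref{SJ} and Proposition \ref{cut:prp}(iii), each $J(g)$ is a conserved density. The converse takes five steps.

\subsection{}\label{step1}
We first reduce to densities of definite \emph{charge} $k$, meaning that $\gamma_\zeta(a)=\zeta^ka$. For local $a$, define $a^{[k]}:=\int_\T\zeta^{-k}\gamma_\zeta(a)\,d\zeta$ as a weak integral. This map extends to a contraction of $\fA$ that preserves $\fA_q$ and commutes with $\tau$ and $\alpha_t$. So the components $a^{[k]}$ of a $\chi$-conserved element are $\chi$-conserved.

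We claim that $\tn{a}=0$ whenever $\tn{a^{[k]}}=0$ for all $k$. Take a local $A$ with $\|a-A\|\leq\epsilon$. The Fej\'er means $A_N$ of $\sum_kA^{[k]}$ have the same support as $A$ and converge weakly to $A$. They satisfy $\|A_N\|\leq\|A\|$ and $\tn{A_N}\leq\epsilon$. By Proposition \ref{cut:prp}(i) and weak lower semicontinuity, $\|\mathsf{S}_L(A)\|\leq25\epsilon L+C\|A\|$. Hence $\tn{a}\leq26\epsilon$, which proves the claim.

We may thus assume that $a$ is $\chi$-conserved and has charge $k$. We must show that $\tn{a}=0$ if $(k,\chi)\neq(0,1)$, and prove (ii) and (iii) for $(k,\chi)=(0,1)$. For a general conserved density we then set $f_a:=f_{a^{[0]}}$.

In what follows, $\epsilon>0$ and $A$ is a local operator of charge $k$ with $\|a-A\|\leq\epsilon$. Translating $A$ multiplies all the $\mathsf{S}_L(A)$ by one power of $\chi$, so in estimating these sums we may take $A$ to be supported on $\{1,\ldots,R\}$.

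\subsection{}\label{step2}
Next we show that $a$ is conserved by the whole hierarchy. Let $\mathcal{S}$ be the set of real trigonometric polynomials $g$ with $d_{tg}(a)=0$ for all $t$. It contains $\cos\theta$. Since $|d_g(a)-d_g(A)|\leq2\epsilon$, Proposition \ref{cut:prp}(ii) gives
\begin{equation}\label{almost}
\|[U(g),\mathsf{S}_L(A)]\|\leq48\epsilon L+48R\|A\|\qquad(g\in\mathcal{S}).
\end{equation}
For $g_1,g_2\in\mathcal{S}$, the identity $U(g_1+g_2)=U(g_1)U(g_2)$ and Proposition \ref{cut:prp}(iii) now give $d_{g_1+g_2}(a)\leq98\epsilon$. As $\epsilon$ is arbitrary, $\mathcal{S}$ is a vector space.

To apply Lemma \ref{velocity:lem}, we show that the operator $V_t$ \eqref{Vt} on $\mathcal{K}_L$ satisfies
\begin{equation}\label{sqrtL}
\limsup_{t\to\infty}\|[V_t,\mathsf{S}_L(A)]\|\leq2R\|A\|\sqrt{2L\Var(\phi)},
\end{equation}
where $\Var(\phi)$ is the total variation. For $0\leq l<L-R$, the operator $A_l:=\chi^l\tau^l(A)$ raises $x_1,\ldots,x_l$ by $k$ and commutes with $x_{l+R+1},\ldots,x_L$. Put
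\[
W_l:=\exp\Bigl(i\sum_{j=l+1}^{l+R}\bigl(\phi(x_j/t)-\phi(x_{l+R+1}/t)\bigr)\Bigr).
\]
Then $V_tW_l^*$ does not depend on $x_{l+1},\ldots,x_{l+R}$, so its commutator with $A_l$ has norm at most $|k|L\|\phi'\|_\infty\|A\|/t$. Up to an error that vanishes as $t\to\infty$, the operator $V_t\mathsf{S}_L(A)V_t^*-\mathsf{S}_L(A)$ therefore equals
\[
\sum_l(W_l-1)A_lW_l^*+\sum_lA_l(W_l^*-1).
\]
Because the $x_j$ are ordered, we have pointwise $\sum_l|W_l-1|\leq R^2\Var(\phi)$, and hence $\sum_l|W_l-1|^2\leq2R^2\Var(\phi)$. Eq.~\eqref{sqrtL} now follows from the inequality
\[
\Bigl\|\sum_lB_lC_l\Bigr\|^2\leq\Bigl\|\sum_lB_lB_l^*\Bigr\|\,\Bigl\|\sum_lC_l^*C_l\Bigr\| .
\]

For nonconstant $g\in\mathcal{S}$ and a real polynomial $\phi$, Lemma \ref{velocity:lem} and Eqs.~\eqref{almost}, \eqref{sqrtL} yield
\[
\|[U(\phi\circ g'),\mathsf{S}_L(A)]\|\leq96\epsilon L+O(\sqrt L).
\]
By Proposition \ref{cut:prp}(iii), $d_{\phi\circ g'}(a)\leq98\epsilon$. Since $\epsilon$ and $\phi$ are arbitrary, $\phi\circ g'\in\mathcal{S}$. Lemma \ref{boot:lem} shows that Eq.~\eqref{almost} holds for \emph{all} real trigonometric polynomials $g$.

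The conjugations by the $U(g)$ commute. By the Markov-Kakutani theorem they have a common fixed point in the weakly closed convex hull of the orbit of $\mathsf{S}_L(A)$. This fixed point is multiplication by a symmetric function $G_L\in L^\infty(\T^L)$, and
\begin{equation}\label{GL}
\mathsf{S}_L(A)=G_L+O(\epsilon L).
\end{equation}
Here and below, estimates involving $\epsilon$ hold in norm, with absolute constants, for all $L$ beyond a bound depending on $A$ and $\epsilon$.

\subsection{}\label{step3}
We now pass to large occupation numbers. Put $\Sigma_L:=\mathsf{S}_L(A)^\infty$, which acts on $L^2(\T^L)=L^2(\T)^{\otimes L}$. By Lemma \ref{symbol:lem} and Eq.~\eqref{GL},
\begin{equation}\label{SigmaG}
\Sigma_L=G_L+O(\epsilon L).
\end{equation}
The isometry $\iota_M$ lowers each of $m_1,\ldots,m_{L-1}$ by $M$. So $\tau^l(A)^\infty$ is one fixed operator on $\ell^2(\Z)^{\otimes R}$, acting on $m_{l+1},\ldots,m_{l+R}$ and raising their sum by $k$. In the variables $x_j$, which are the exponents of the $y_j$, this reads
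\[
\tau^l(A)^\infty=(y_1\cdots y_l)^k\otimes\check A\otimes1 .
\]
Here $\check A$ acts on the factors $l+1,\ldots,l+R+1$, does not depend on $l$ or $L$, and has norm at most $\|A\|$. Consequently
\begin{equation}\label{additive}
\bigl\|\Sigma_{L+L'}-\Sigma_L\otimes1-\chi^L(y_1\cdots y_L)^k\otimes\Sigma_{L'}\bigr\|\leq R\|A\|
\end{equation}
for all $L,L'\geq1$. Since $\Sigma_1=0$, we get for almost all $y\in\T^L$ and $z\in\T$ that
\[
G_{L+1}(y,z)=G_L(y)+O(\epsilon L),\qquad G_{L+1}(z,y)=\chi z^kG_L(y)+O(\epsilon L).
\]
But $G_{L+1}$ is symmetric, so $(\chi z^k-1)G_L(y)=O(\epsilon L)$. It follows that
\[
\max_{z\in\T}|\chi z^k-1|\cdot\tn{a}=O(\epsilon).
\]
Hence $\tn{a}=0$ unless $(k,\chi)=(0,1)$. Together with Step \ref{step1}, this proves (i).

\subsection{}\label{step4}
Let $k=0$ and $\chi=1$. We show that $G_L$ is close to a sum of functions of one variable. For a probability density $\nu\in L^1(\T)$, let $\Phi_A(\nu)$ be the expectation of $\check A$ in the vector $\sqrt\nu\otimes\cdots\otimes\sqrt\nu$. It does not depend on the interval chosen to support $A$, is linear in $A$, and is bounded by $\|A\|$. So $\Phi(\nu):=\lim_{A\to a}\Phi_A(\nu)$ exists, and Eq.~\eqref{SigmaG} gives
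\begin{equation}\label{iid}
\int G_L\prod_{j=1}^L\nu(y_j)\,dy=L\Phi(\nu)+O(\epsilon L)
\end{equation}
uniformly in $\nu$.

Arrange $L^2$ variables in a square array. By Eqs.~\eqref{SigmaG} and \eqref{additive}, $G_{L^2}$ equals the sum of $G_L$ over the rows, up to $O(\epsilon L^2)$. By symmetry the same holds for the columns. Integrate both expressions, taking the variables independent and giving those in the $j$th column a density $\nu_j$. After division by $L$, Eq.~\eqref{iid} yields
\begin{equation}\label{mixed}
\int G_L\prod_{j=1}^L\nu_j(y_j)\,dy=\sum_{j=1}^L\Phi(\nu_j)+O(\epsilon L)
\end{equation}
uniformly in $\nu_1,\ldots,\nu_L$.

Now put $\nu=t\nu'+(1-t)\nu''$ in Eq.~\eqref{iid}, with $0\leq t\leq1$. Expand the product and apply Eq.~\eqref{mixed} to each term. This gives $\Phi(\nu)=t\Phi(\nu')+(1-t)\Phi(\nu'')+O(\epsilon)$. Thus $\Phi$ is affine and bounded, so $\Phi(\nu)=\int f\nu\,dy$ for a unique $f=f_a\in L^\infty(\T)$, which depends linearly on $a$. Let the $\nu_j$ in Eq.~\eqref{mixed} be uniform on shrinking arcs of equal length. Lebesgue's differentiation theorem shows that $G_L=\sum_jf(y_j)+O(\epsilon L)$ almost everywhere. Hence
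\begin{equation}\label{final}
\mathsf{S}_L(A)=\sum_{j=1}^Lf(y_j)+O(\epsilon L)\qquad\text{on }\mathcal{K}_L .
\end{equation}
The sum on the right has norm $L\|f\|_\infty$, which proves Eq.~\eqref{isometry}. Comparison with Eq.~\eqref{SJ} gives $f_{J(g)}=g$.

\subsection{}\label{step5}
It remains to expand $a$. For $z\in\T$, let $\vartheta_z$ be conjugation by $z^{\sum_llm_l}$. On operators of charge zero it commutes with $\tau$. On $\mathcal{K}_L$ we have $\sum_llm_l=\sum_jx_j$, which is the degree of $\varphi_x$, so $\vartheta_z$ sends a multiplication operator $G(y)$ to $G(zy)$. Let $T_N(A)$ be the weak integral of $\vartheta_z(A)$ against the $N$th Fej\'er kernel. Then $T_N$ extends to a contraction on the elements of charge zero. Averaging Eq.~\eqref{final} in this way replaces $A$ by $T_N(A)$ and $f$ by its Fej\'er mean $f_N$. By Eq.~\eqref{SJ}, $\tn{T_N(A)-J(f_N)}=O(\epsilon)$, and therefore
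\begin{equation}\label{TN}
\tn{T_N(a)-J(f_N)}=0 .
\end{equation}
For local $A$ the bounded sequence $T_N(A)$ converges weakly to $A$. Hence $\omega(T_N(a))\to\omega(a)$ for locally normal $\omega$. If $\omega$ is also translation invariant, then $\omega(T_N(a))=\omega(J(f_N))$ by Eq.~\eqref{TN}. This proves Eq.~\eqref{expansion}.

If $a\in\fA_q$, then $z\mapsto\vartheta_z(a)$ is norm continuous, so $T_N(a)\to a$ in norm. Then $\|f-f_N\|_\infty=\tn{a-J(f_N)}\to0$, and $f$ is continuous. Conversely, write a given $f\in C(\T)$ as a sum of trigonometric polynomials $g_n$ with $\sum_n\|g_n\|_\infty<\infty$. By Eq.~\eqref{isometry}, a sufficiently long average $a_n$ of translates of $J(g_n)$ has norm at most $\|g_n\|_\infty+2^{-n}$. The series $\sum_na_n$ then converges in $\fA_q$ to a conserved density $a$ with $f_a=f$. This proves (iii). \qed

\section{Diagonalization in Fock space}
Let $\mathcal{H}_n$ be the $n$-particle Hilbert space of \cite[Sec.~6]{DE}, i.e.\ the completion of $\mathcal{R}_n$ for the norm in Eq.~\eqref{normHL}. A bounded operator on $\mathcal{H}_n$ is \emph{banded} if its matrix element between $|\lambda\rangle$ and $|\mu\rangle$ vanishes whenever $|\lambda-\mu|$ is sufficiently large.

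\begin{theorem}[$n$-Particle commutant]\label{npart:thm}
Let $-1<q<1$ and let $B$ be a norm limit of banded operators on $\mathcal{H}_n$. Then $B$ commutes with $\mathrm{H}_q$ if and only if it is multiplication by a continuous symmetric function of $y\in\T^n$. The banded operators commuting with $\mathrm{H}_q$ are exactly the polynomials in $H_1,\ldots,H_n$ and $H_n^*$.
\end{theorem}

\begin{proof}
For banded $B$, the commutator $[V_t,B]$ has entries $O(1/t)$, and a bounded number of nonzero entries in each row and column. So $\|[V_t,B]\|\to0$, and this persists for norm limits. If $B$ commutes with $\mathrm{H}_q=p_1+p_{-1}$, then by Lemmas \ref{velocity:lem} and \ref{boot:lem} it commutes with all $U(g)$. Hence it is multiplication by a symmetric $G\in L^\infty(\T^n)$.

The map $B\mapsto B^\infty$ sends banded operators to operators banded in the monomial basis. By Lemma \ref{symbol:lem}, $G$ is thus a Laurent polynomial if $B$ is banded. In general $G$ is a norm limit of banded operators on $L^2(\T^n)$. Its conjugates under the rotations of $\T^n$ then depend norm continuously on the rotation, so $G$ is continuous. The converse statements follow from Eq.~\eqref{DE}.
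\end{proof}

Some locality is needed here, since the reflection $l\mapsto-l$ also commutes with $\mathrm{H}_q$.

Finally, let $q$ be complex. A \emph{quantity of finite range} is a sum $Q=\sum_{l\in\Z}Q_l$, where $Q_l$ is an arbitrary matrix in the occupation numbers of the sites $l,\ldots,l+R$, normalized so that its vacuum-to-vacuum entry is zero. We assume neither boundedness, nor translation invariance, nor conservation of the particle number $\mathcal{N}:=\sum_lm_l$. The matrix elements of $Q$ and of $[\mathrm{H}_q,Q]$ between states $|\lambda\rangle$ are finite sums, and we call $Q$ conserved if the latter vanish.

\begin{theorem}[Conserved quantities of finite range]\label{range:thm}
If $q\in\mathbb{C}$ is not a root of unity, then every conserved quantity of finite range is a finite linear combination of $\mathcal{N}$ and the $I_r$, $r\neq0$. In particular, it is diagonalized by Hall-Littlewood functions.
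\end{theorem}

\begin{proof}
We may assume that $Q$ has definite charge. Let $Q_{m,n}$ be its block from $n$ to $m$ particles. We first prove, by Shiraishi's shift argument \cite{S}, that
\begin{equation}\label{shift}
\text{the lowest nonzero block $Q_{m,n}$ of a conserved $Q$ has }m+n\leq2 .
\end{equation}
Since all $[m]!$ are nonzero, each $Q_l$ can be expanded in normally ordered monomials. The lowest nonzero block of $Q$ comes only from the monomials of lowest degree that survive in $\sum_lQ_l$. Its entries are labeled by configurations of $m$ outgoing and $n$ incoming particles, and vanish unless the configuration has diameter at most $R$.

Suppose that $m+n\geq3$. Among the configurations with nonzero entry and maximal diameter $d$, choose one, $\Gamma$, for which the distance $e$ between the two leftmost particles is minimal. Move a rightmost particle one step to the right. The entry of $[\mathrm{H}_q,Q]$ at the resulting configuration is a combination, with nonzero coefficients, of the entries of $Q$ at all configurations one step away. Of these, at most two have diameter $\leq d$. One is $\Gamma$. The other exists if $e>0$ and arises by moving the leftmost particle to the right; its entry vanishes by the minimality of $e$. So the entry at $\Gamma$ vanishes too. This contradiction proves Eq.~\eqref{shift}.

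If $Q$ has charge zero, then $Q_{1,1}$ is a band matrix commuting with the one-particle Hamiltonian. Its outermost diagonal is therefore constant, and by induction all its diagonals are constant. After subtracting a combination of $\mathcal{N}$ and the $I_r$ we have $Q_{1,1}=0$, and then $Q=0$ by Eq.~\eqref{shift}.

It remains to exclude nonzero charge. By transposition we may assume that $Q$ lowers the particle number by $k\geq1$. By Eq.~\eqref{shift}, any such conserved quantity is determined by its restriction to $\mathcal{R}_k$. Let $\psi:\mathcal{R}_k\to\mathbb{C}$ be the restriction of $Q$. By Theorem \ref{local:thm}, $Q\cdot p_r:=[Q,I_r]$ is again conserved and of finite range, and it restricts to $F\mapsto\psi(p_rF)$. As the $p_r$ generate $\mathcal{R}_k$, iteration gives for every $G\in\mathcal{R}_k$ a well-defined conserved quantity $Q\cdot G$ that restricts to $F\mapsto\psi(GF)$.

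Write $x_1,\ldots,x_k$ for the variables of $\mathcal{R}_k$ and $z$ for that of $\mathcal{R}_1$. Define a $\mathbb{C}[z^{\pm1}]$-linear map $\ell:\mathcal{R}_k[z^{\pm1}]\to\mathbb{C}[z^{\pm1}]$ by $\ell(G):=(Q\cdot G)(1)$, where $1\in\mathcal{R}_{k+1}$. Then
\begin{equation}\label{ell}
\ell\bigl(G(x)F(x,z)\bigr)=(Q\cdot G)(F)\qquad(G\in\mathcal{R}_k,\ F\in\mathcal{R}_{k+1}).
\end{equation}
Indeed, this holds for $F=1$, and it passes from $F$ to $p_rF$ because $p_r(x,z)=p_r(x)+z^r$. Put
\[
\pi_0:=\prod_{i=1}^k(z-x_i),\qquad\pi_+:=\prod_{i=1}^k(z-qx_i),\qquad\pi_-:=\prod_{i=1}^k(qz-x_i).
\]
For $\nu\in\Lambda_k$ and $M>\nu_1$, Eq.~\eqref{HL} gives
\[
P_{(M,\nu)}(y)=\sum_{i=1}^{k+1}y_i^M\prod_{j\neq i}\frac{y_i-qy_j}{y_i-y_j}\;P_\nu(y_1,\ldots,\widehat{y_i},\ldots,y_{k+1}),
\]
whence
\begin{equation}\label{far}
\sum_{j=0}^k(-1)^je_j(x)P_{(M+k-j,\nu)}(x,z)=z^M\pi_+P_\nu(x).
\end{equation}
Because the range is finite, for large $M$ we have $(Q\cdot G)(P_{(M,\nu)})=z^M\psi(GP_\nu)$, plus a term $z^\nu\psi(Gx_1^M)$ if $k=1$. Apply $\ell$ to Eq.~\eqref{far} and use Eq.~\eqref{ell}. The extra terms for $k=1$ cancel, and we obtain $\ell(\pi_+P_\nu)=\psi(\pi_0P_\nu)$, with $\psi$ extended linearly over $\mathbb{C}[z^{\pm1}]$. The same argument with $P_{(\nu,M)}$ and $M\to-\infty$ gives $\ell(\pi_-P_\nu)=\psi(\pi_0P_\nu)$. Thus for all $F\in\mathcal{R}_k$,
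\[
\psi(\pi_0\pi_+F)=\ell(\pi_+\pi_-F)=\psi(\pi_0\pi_-F).
\]
Comparing the coefficients of $z^{2k}$ gives $(1-q^k)\psi(F)=0$. So $\psi=0$ and $Q=0$.
\end{proof}

\begin{remark}
The condition on $q$ is sharp. For $q=1$ the quantity $\sum_li^l\beta_l$ is conserved. If $q$ is a primitive $p$th root of unity with $p\geq2$, then $[\beta^p,\beta^*]=0$, so $\sum_l\beta_l^p$ is conserved. Both quantities change the number of particles.
\end{remark}

\end{document}
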